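\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LL}{\Lambda}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ooo}{\mathfrak{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
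\newcommand{\cV}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\charr}{\mathrm{char}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Supersingular main conjectures without Kolyvagin systems]{Supersingular main conjectures for CM fields without Kolyvagin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa theory, main conjectures, Rubin--Stark elements, CM elliptic curves}
\subjclass[2020]{11R23; 11G05; 11G40; 11R42}

\begin{abstract}
Assuming the Rubin--Stark conjecture, B\"uy\"ukboduk obtained a two-variable main conjecture for CM fields at supersingular primes. Assuming also an explicit reciprocity law, he obtained the signed main conjecture for CM elliptic curves over totally real fields. We give a short proof of these theorems which uses no derivative classes or Kolyvagin systems and quotes no Euler system bound. The divisibility comes from unique factorization in a power series ring, together with the fact that Frobenius commutes with inertia in an unramified extension of an abelian extension. We obtain equalities without the strong form of the Rubin--Stark conjecture.
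\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a CM field of degree $2g$ and $p$ an odd prime. For $g=1$, Rubin \cite{Rub91} proved the two-variable main conjecture by means of elliptic units, and Pollack and Rubin \cite{PR04} derived from it Kobayashi's signed main conjecture \cite{Kob03} for CM elliptic curves over $\QQ$. B\"uy\"ukboduk \cite{Buy} extended both results to arbitrary $g$, with the conjectural Rubin--Stark elements in place of elliptic units; see \cite{BL15} for abelian varieties. His proof contracts the Rubin--Stark Euler system to rank one, differentiates it, and applies the structure theory of $\LL$-adic Kolyvagin systems for several modified Selmer structures. This yields divisibilities. They become equalities under a strengthening of the Rubin--Stark conjecture, formulated in \cite[\S3.1]{Buy}.

Other ways to prove such divisibilities are now available. One is the theory of higher rank Kolyvagin and Stark systems \cite{BSS,KS,BB}. Another is to reduce to rank one and quote Rubin's bound \cite[Theorem II.3.3]{Rub00}, as in \cite[\S4.2]{SK}. Both rest on the construction of Kolyvagin's derivative classes, the comparison of their finite and singular parts, and an induction on auxiliary primes. A third method is due to Xu \cite{Xu}, who builds on \cite{OAI} and on work of Fan and Wan (see \cite[\S1.7]{Xu}). It applies to very general representations and uses auxiliary extensions with generic Bockstein maps. It treats the height-one prime above $p$ in the cyclotomic Iwasawa algebra, and Rubin's bound is still used at the other primes.

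In this article we prove the main theorems of \cite{Buy} directly. The Euler system machinery is replaced by Sections~\ref{sec:aux} and~\ref{sec:criterion}, which treat all height-one primes and all the characters we need by a single argument.

\subsection*{Notation}
Let $F^+$ be a totally real field of degree $g$ and let $K$ be an imaginary quadratic field in which $p$ is inert. Put $F=F^+K$ and $F_\infty=FK_\infty$, where $K_\infty$ is the $\ZZ_p^2$-extension of $K$. Let $F^\cyc$ be the cyclotomic $\ZZ_p$-extension of $F$, and let $\ooo$ be the ring of integers of $\Phi=K_p$. We write $\Gamma=\Gal(F_\infty/F)$, $\LL=\ooo[[\Gamma]]$ and $\LL_\cyc=\ooo[[\Gal(F^\cyc/F)]]$.

Let $\chi:G_F\to\ooo^\times$ be a character of order prime to $p$, and $L$ the field it cuts out. Fix a finite set $S$ of places of $F$ which contains those above $p\infty$ and those ramified in $L$. As in \cite[\S1.1, \S5]{Buy}, we assume:
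\begin{itemize}
\item[\textbf{(H.S)}] No finite place in $S$ splits completely in $L/F$.
\end{itemize}
In particular $\chi\ne1$. Let $\chi_\cyc$ and $\omega$ be the cyclotomic and Teichm\"uller characters. Define $\Theta:G_F\to\LL^\times$ by $\Theta(\sigma)=\chi(\sigma)\cdot\sigma|_{F_\infty}$, and let $\TT$ be $\LL$ with $G_F$ acting through $\chi_\cyc\Theta^{-1}$. We put $H^1(F_p,\TT)=\bigoplus_{\pp\mid p}H^1(F_\pp,\TT)$; this is the $\chi$-part of the limit of the semi-local units along $LF_\infty$.

Let $\cQ=H^1(F_p,\TT)/\cV$ be a quotient which is $\LL$-free of rank $g$. It determines a dual Selmer group $\widehat X_\cQ$, and the Rubin--Stark elements along $LF_\infty$ localize to an element $\varepsilon_\cQ\in\wedge^g\cQ$. Both are defined in \S\ref{subsec:mc}; in \cite{Buy} they are written $\widehat X_\infty$ and $\loc_{/V}(\varepsilon^\chi_{F_\infty})$. The characteristic ideal of a non-torsion module is understood to be zero.

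\subsection*{Statements of the results}
Like \cite{Buy}, \emph{we assume throughout the Rubin--Stark conjecture} (Conjecture~\ref{conj:RS}) for the abelian extensions of $F$ that occur.

\begin{thma}
Suppose $\chi\neq\omega$. Then
\[
\charr(\widehat X_\cQ)=\charr\left(\wedge^g\cQ/\LL\,\varepsilon_\cQ\right).
\]
Both modules are torsion if $\oo_L^{\times,\chi}$ injects into $\cQ\otimes_\LL\ooo$.
\end{thma}

In \cite[\S\S2.2--2.3]{Buy}, Leopoldt's conjecture is assumed for $L$, and $\cV$ is chosen to lift a complement of the saturation of the global units. The injectivity condition then holds by construction. So Theorem A contains \cite[Theorem A]{Buy}, including the equality that is there conditional on the strong Rubin--Stark conjecture.

Now suppose that $p$ splits completely in $F^+$. Let $E/F^+$ be an elliptic curve with good reduction above $p$ and with CM by an order of $K$ of conductor prime to $p$. Let $\Sel_p^\pm(E/F^\cyc)$ and $L_p^\pm(E/F^+)$ be its signed Selmer groups and signed $p$-adic $L$-functions (Section~\ref{sec:elliptic}).

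\begin{thmb}
Assume the explicit reciprocity conjecture of \cite{Buy} (Conjecture~\ref{conj:rec}). Then $\Sel_p^\pm(E/F^\cyc)^\vee$ is a torsion $\LL_\cyc$-module, and
\[
\charr\left(\Sel_p^\pm(E/F^\cyc)^\vee\right)=L_p^\pm(E/F^+)\,\LL_\cyc .
\]
\end{thmb}

\begin{thmc}
Under the same assumption, $\Sel_p(E/F^+)$ is finite if and only if $L(E/F^+,1)\neq0$. In that case $E(F^+)$ is finite.
\end{thmc}

These are Theorems B and C of \cite{Buy}, with Leopoldt's conjecture and the strong Rubin--Stark conjecture removed from the hypotheses.

\subsection*{Outline of the method and of the paper}
The Galois cohomology of $\TT$ is computed by an $m\times(m+g)$ matrix. The Rubin--Stark element is a multiple $\alpha b$ of the vector $b$ of maximal minors, with $\alpha$ in the fraction field of $\LL$, and all three theorems follow once $\alpha$ is known to be a unit. By the class number formula, it is enough to prove that $\alpha$ is integral for $\chi$ and its conjugates.

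The denominator of $\alpha$ divides all the minors. If they had no common factor, that is, if the unramified Iwasawa module were pseudo-null, we would be done. We bring about this situation by allowing tame ramification at $n+1$ primes, which in a limit adds variables $t_0,\dots,t_n$ to $\LL$. The primes are chosen so that, at a given height-one prime of $\LL$, any $n$ of their Frobenius elements generate the new Iwasawa module. To first order, $t_j$ kills the $j$th Frobenius element, because Frobenius commutes with inertia. The Fitting ideal therefore has elements with leading terms $\prod_{j\ne i}t_j$ for $i=0,\dots,n$, and these have no common factor.

Sections~\ref{sec:aux} and~\ref{sec:criterion} carry this out and are unconditional. Section~\ref{sec:RS} applies the result to Rubin--Stark elements, Section~\ref{sec:main} proves Theorem A, and Section~\ref{sec:elliptic} proves Theorems B and C.

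Several ideas are borrowed. The use of global reciprocity at auxiliary primes chosen by Chebotarev's theorem goes back to Thaine \cite{Tha88} and Kolyvagin, and the invariance of a ramified prime under inertia is the starting point of genus theory. The limit process is that of Taylor and Wiles \cite{TW95}; for its use with Euler systems see \cite{Swe}. Limits of tame characters serve as extra Iwasawa variables in \cite{OAI}. In \cite{Xu} a divisibility is read off from maximal minors over an auxiliary extension, using only the norm relation down to the base, as here. The comparison of an Euler system with a vector of minors inside the exterior power of a free module follows \cite{BKS,BS} and \cite[\S2.1]{SK}; it is this device that makes the strong Rubin--Stark conjecture unnecessary. The class number argument is the one in \cite[\S5]{Rub92}, and the local computation in Section~\ref{sec:elliptic} comes from \cite[\S7]{PR04} and \cite[\S6.4]{Buy}. What we believe to be new is Proposition~\ref{prop:fitting} and the proof of Theorem~\ref{thm:criterion} based on it.

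\subsection{Conventions and standard facts}
Let $\mm$ be the maximal ideal of $\LL$ and $\cK$ its fraction field. For a $\Gal(L/F)$-module $Y$, we write $Y^\chi$ for the $\chi$-component of $\ooo\otimes Y$. For an $\ooo$-module $Y$ we put $Y^\vee=\Hom_\ooo(Y,\Phi/\ooo)$ and $Y^*=Y^\vee(1)$. Cocycles and homomorphisms are continuous, and $\Fitt$ is the initial Fitting ideal. For a finite set $S'\supseteq S$, let $G_{S'}$ be the Galois group of the maximal extension of $F$ unramified outside $S'$.

We use class field theory, Poitou--Tate duality and Chebotarev's theorem freely, along with the following two facts.
\begin{itemize}
\item[\textbf{(F1)}] Let $R$ be a complete noetherian local $\ooo$-algebra with finite residue field, and $W$ a free $R$-module of rank one with an action of $G_{S'}$. The complexes $\RG(G_{S'},W)$ and $\RG(F_v,W)$ are perfect, commute with derived base change to quotients of $R$, and are acyclic above degree $2$. The first has Euler characteristic $-g$. See \cite[Proposition 1.6.5]{FK06} and \cite[Chapters VII, VIII]{NSW}.
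\item[\textbf{(F2)}] The unramified Iwasawa module of a $\ZZ_p^d$-extension of a number field is finitely generated and torsion \cite{Gre73}.
\end{itemize}
Recall also that a perfect complex over a local ring is represented by a complex of free modules whose ranks are the dimensions of its residual cohomology groups.

\section{Iwasawa modules over auxiliary fields}\label{sec:aux}

\begin{define}
Let $Q=\{\qq_0,\dots,\qq_n\}$ be a set of primes outside $S$, possibly empty. An \emph{auxiliary field} ramified at $Q$ is a compositum
\[
M=F_\infty F(\qq_0)\cdots F(\qq_n),
\]
where $F(\qq_i)/F$ is a cyclic $p$-extension, totally ramified at $\qq_i$ and unramified elsewhere. In a decomposition group of $\qq_i$ in $G_F$ we fix a Frobenius element $\phi_i$ and a lift $\sigma_i$ of a generator of tame inertia.
\end{define}

Define $\LL_M$, $\Theta_M$ and $\TT_M$ like $\LL$, $\Theta$ and $\TT$, with $M$ in place of $F_\infty$. Put
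\[
t_i=\Theta_M(\sigma_i)-1,\qquad P_i=\Theta_M(\phi_i)-1,\qquad H^2_M=H^2(G_{S\cup Q},\TT_M).
\]
The ramification conditions give $\Gal(M/F)=\Gamma\times\prod_i\Gal(F(\qq_i)/F)$. Thus $\LL_M$ is the group ring over $\LL$ of a finite group generated by the $1+t_i$, and $\cK\otimes_\LL\LL_M$ is a product of fields. We write $x\mapsto x(0)$ for the augmentation $\cK\otimes_\LL\LL_M\to\cK$. For example, $P_i(0)=\Theta(\phi_i)-1$.

Let $\widetilde M$ be the maximal abelian pro-$p$ extension of $LM$ in which every prime splits completely. Since $M\supset F^\cyc$, a prime not above $p$ splits completely in a pro-$p$ extension of $LM$ as soon as it is unramified. Put
\[
X_M=\Gal(\widetilde M/LM)^\chi,\qquad X=X_{F_\infty}.
\]
The group $G_F$ acts on $X_M$ through $\Theta_M$.

\begin{lemma}\label{lem:H2}
There are exact sequences of finitely generated torsion $\LL$-modules
\begin{gather*}
0\lra X_M\lra H^2_M\lra\bigoplus_i\LL_M/(t_i,P_i)\lra0,\\
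0\lra X\lra H^2_M\otimes_{\LL_M}\LL\lra\bigoplus_i\LL/(P_i(0))\lra0,
\end{gather*}
the first of which is $\LL_M$-linear. In particular $H^2(G_S,\TT)=X$.
\end{lemma}

\begin{proof}
By local duality, $H^2(F_v,\TT_M)$ is the quotient of $\LL_M$ by the elements $\Theta_M(\sigma)-1$ with $\sigma\in G_{F_v}$. Such an element is a unit when $\chi(\sigma)\ne1$. So the group vanishes for $v\in S$ by (H.S), and it equals $\LL_M/(t_i,P_i)$ for $v=\qq_i$. By Poitou--Tate duality, the localization map $H^2_M\to\bigoplus_{v\in S\cup Q}H^2(F_v,\TT_M)$ has kernel $X_M$, and it is onto because $\chi\neq1$. The second sequence is obtained in the same way, since $H^2_M\otimes_{\LL_M}\LL=H^2(G_{S\cup Q},\TT)$ by (F1). The left-hand terms are torsion by (F2). The right-hand terms are torsion because $\phi_i$ has infinite order in $\Gamma$.
\end{proof}

If $G_F$ acts on a module through a character, then every cocycle $z$ with values in that module satisfies
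\begin{equation}\label{eq:comm}
z(\sigma\tau\sigma^{-1}\tau^{-1})=(\sigma-1)z(\tau)-(\tau-1)z(\sigma).
\end{equation}
Fix $\eta\in G_F$ with $\chi(\eta)\neq1$, and let $\pi_M:G_{LM}\to X_M$ be the projection. Define
\[
c_M:G_F\lra X_M,\qquad c_M(\sigma)=(\Theta_M(\eta)-1)^{-1}\,\pi_M(\eta\sigma\eta^{-1}\sigma^{-1}).
\]
As $\pi_M$ is $G_F$-equivariant, $c_M$ is a cocycle which extends $\pi_M$ and vanishes at $\eta$. Its values generate $X_M$, and it factors through $\Gal(\widetilde M/F)$, hence through $G_{S\cup Q}$. We write $c=c_{F_\infty}$.

\begin{lemma}\label{lem:cocycle}
\leavevmode
\begin{itemize}
\item[(i)] $t_i\,c_M(\phi_i)=P_i\,c_M(\sigma_i)$ for every $i$.
\item[(ii)] For $v\in S$, the restriction of $c_M$ to $G_{F_v}$ is a coboundary.
\item[(iii)] Let $Y=X_M/\sum_i\left(t_iX_M+\LL_M\,c_M(\sigma_i)\right)$. There is a $\LL$-linear surjection $X\to Y$ which sends $c(\sigma)$ to the class of $c_M(\sigma)$ for all $\sigma\in G_F$.
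\end{itemize}
\end{lemma}

\begin{proof}
If $\sigma$ and $\tau$ lie in one decomposition group of $G_F$, their commutator lies in a decomposition group of $G_{LM}$, on which $\pi_M$ vanishes. By \eqref{eq:comm} we get $(\sigma-1)c_M(\tau)=(\tau-1)c_M(\sigma)$. This gives (i). It also gives (ii), because at a finite $v\in S$ we can choose $\sigma$ with $\sigma-1$ invertible.

For (iii), let $\bar c:G_F\to Y$ be the reduction of $c_M$. The group $G_F$ acts on $Y$ through $\Theta$, so $\bar c$ restricts to an equivariant homomorphism on $G_{LF_\infty}$. This homomorphism is locally trivial above $S$ by (ii). It is unramified outside $S$, since $\sigma_i$ generates an inertia group of $\qq_i$ in $\Gal(\widetilde M/F)$ and $\bar c(\sigma_i)=0$. It therefore induces a $\LL$-linear map $f:X\to Y$. The cocycle $\bar c-f\circ c$ vanishes on commutators and at $\eta$, so it is zero by \eqref{eq:comm}. Finally $f$ is onto because the values of $\bar c$ generate $Y$.
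\end{proof}

\section{An integrality criterion}\label{sec:criterion}

\begin{thm}\label{thm:criterion}
Let $\beta\in\cK$, and let $\Sigma$ be a finite set of places of $F$. Suppose that for every auxiliary field $M$ with $Q\cap\Sigma=\emptyset$ there is $\beta_M\in\cK\otimes_\LL\LL_M$ such that
\[
\beta_M(0)=\beta\qquad\text{and}\qquad\beta_M\,\Fitt_{\LL_M}(H^2_M)\subseteq\LL_M .
\]
Then $\beta\in\LL$.
\end{thm}

We fix a height-one prime $\fP$ of $\LL$ and will show that $\beta\in\LL_\fP$. Let $\kappa$ be the fraction field of $\LL/\fP$, and put $n=\dim_\kappa X\otimes_\LL\kappa$. The values of $\Theta$ topologically generate the $\ooo$-algebra $\LL/\fP$, and so do those of $\chi_\cyc\Theta^{-1}$. This ring has dimension two, so it is not finite over $\ooo$. Hence
\begin{equation}\label{eq:generic}
\text{modulo $\fP$, both $\Theta$ and $\chi_\cyc\Theta^{-1}$ have infinite order and differ from $\chi_\cyc$.}
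\end{equation}
Enlarge $\Sigma$ so that it contains $S$ and generates the class group of $F$. Set
\[
\Omega_N=L\bigl(\mu_{p^N},(\oo_{F,\Sigma}^\times)^{1/p^N}\bigr),\qquad\Omega=\bigcup_N\Omega_N,\qquad\cH=G_{\Omega F_\infty}.
\]

\subsection{The choice of primes}

\begin{lemma}\label{lem:fields}
\leavevmode
\begin{itemize}
\item[(i)] If $\qq\notin\Sigma$ splits completely in $\Omega_N$, then $F$ has a cyclic extension of degree $p^N$ which is totally ramified at $\qq$ and unramified elsewhere.
\item[(ii)] Every element of $\cH$ is a limit of elements $\tau'\in G_\Omega$ with $\Theta(\tau')\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The id\`ele class group of $F$ is $\bigl(\prod_{v\in\Sigma}F_v^\times\times\prod_{v\notin\Sigma}\oo_v^\times\bigr)/\oo_{F,\Sigma}^\times$. By hypothesis $\oo_\qq^\times/(\oo_\qq^\times)^{p^N}$ is cyclic of order $p^N$, and $\oo_{F,\Sigma}^\times$ maps trivially to it. Projection onto this group defines the required extension.

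(ii) Conjugation acts on $\Gal(\Omega/L(\mu_{p^\infty}))$ through $\chi_\cyc$, so this group dies in every torsion-free abelian quotient of $\Gal(\Omega/F)$. Since $F_\infty\not\subset L(\mu_{p^\infty})$, it follows that $F_\infty\not\subset\Omega$. The image of $G_\Omega$ in $\Gamma$ is then infinite. Thus $\cH=G_\Omega\cap\ker\Theta$ is closed of infinite index in $G_\Omega$, and so it is nowhere dense there.
\end{proof}

\begin{lemma}\label{lem:tau}
There are cocycles $u_0,\dots,u_n:G_S\to\TT/\fP\TT$ and elements $\tau_0,\dots,\tau_n\in\cH$ such that
\begin{itemize}
\item[(a)] $\det\left(u_j(\tau_i)\right)\neq0$ in $\LL/\fP$;
\item[(b)] any $n$ of the elements $c(\tau_0),\dots,c(\tau_n)$ form a basis of $X\otimes_\LL\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F1) and Lemma~\ref{lem:H2}, $H^2(G_S,\TT/\fP\TT)=X/\fP X$ has rank $n$ over $\LL/\fP$. So $H^1(G_S,\TT/\fP\TT)$ has rank at least $n+g\geq n+1$. Choose $u=(u_0,\dots,u_n)$ with linearly independent classes.

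We choose the $\tau_i$ one at a time. We need $u(\tau_i)\in\kappa^{n+1}$ to lie outside the span of its predecessors, and $c(\tau_i)$ to lie outside the span of any $n-1$ or fewer of its predecessors. These are finitely many proper subspaces. It is therefore enough to find $\tau_i$ at which finitely many cocycles $z:G_F\to\LL/\fP$ are all non-zero, each $z$ being a non-zero linear form in $u$ or in $c$. No such $z$ is a coboundary over $\kappa$. For $u$ this holds by construction, and for $c$ it holds because $c(G_{LF_\infty})$ generates $X$. Let $\theta$ be the character by which $G_F$ acts on the values of $z$; it is one of the two in \eqref{eq:generic}.

On $\cH'=G_{LF_\infty(\mu_p)}$, the cocycle $z$ is a homomorphism satisfying $z(\sigma\tau\sigma^{-1})=\theta(\sigma)z(\tau)$ for $\sigma\in G_F$. Suppose that $z(\cH)=0$. Conjugation acts on $\cH'/\cH$ through $\chi_\cyc\neq\theta$, so $z(\cH')=0$. Then $z$ vanishes on commutators, and \eqref{eq:comm} makes it a coboundary over $\kappa$, which is false. Hence $z(\cH)\neq0$. As $z(\cH)$ is stable under multiplication by the infinite group $\theta(G_F)$, it is infinite. The kernel of $z$ is thus nowhere dense in $\cH$, and finitely many such kernels do not cover $\cH$.
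\end{proof}

\subsection{Elements of the Fitting ideal}
Fix $u_j$ and $\tau_i$ as in Lemma~\ref{lem:tau}. For $k\geq1$, call two elements of $G_F$ \emph{$k$-close} if each of $\Theta,\chi_\cyc,c,u_0,\dots,u_n$ takes the same value on them modulo $\mm^k$. This is an open condition. Put
\[
R=\LL[[t_0,\dots,t_n]],\qquad I=(\fP,t_0,\dots,t_n),\qquad I_k=I+\mm^kR.
\]
If $M$ is an auxiliary field ramified at $n+1$ primes, we regard $\LL_M$ as a quotient of $R$ in the way the notation suggests.

\begin{prop}\label{prop:fitting}
There is $h_0\in\LL\smallsetminus\fP$ with the following property. Let $k\ge1$, and let $M$ be an auxiliary field ramified at $\qq_0,\dots,\qq_n$ such that each $\phi_i$ is $k$-close to $\tau_i$. Then there are $D_0,\dots,D_n\in R$ which map into $\Fitt_{\LL_M}(X_M)$ and satisfy
\begin{equation}\label{eq:leading}
D_i\equiv h_0\prod_{j\neq i}t_j\pmod{I_k^{\,n+1}}.
\end{equation}
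\end{prop}

\begin{proof}
Let $h_1\in\LL\smallsetminus\fP$ lift $\det(u_j(\tau_i))$. By Lemma~\ref{lem:tau}(b) and Nakayama's lemma over $\LL_\fP$, there is $h_2\in\LL\smallsetminus\fP$ with $h_2X\subseteq\sum_{j\ne i}\LL\,c(\tau_j)$ for every $i$. Put $h=h_1h_2$. By Lemma~\ref{lem:cocycle}(iii) and Nakayama's lemma, $X_M$ has generators $z_1,\dots,z_m$, with $m$ independent of $M$. We show that $h_0=h^{m+n}$ works.

Write $a_i=c_M(\phi_i)$, $b_i=c_M(\sigma_i)$ and $\overline X=X_M/I_kX_M$. The group $G_F$ acts on the finite module $(\TT/\fP\TT)\otimes_\LL\overline X$ through $\chi_\cyc$. So the class $u_j\cup c_M$ has local invariants in $\overline X$, and their sum is zero. The invariants at $S$ vanish by Lemma~\ref{lem:cocycle}(ii). Those outside $S\cup Q$ vanish because both classes are unramified.

At $\qq_i$ the characters $\Theta$ and $\chi_\cyc$ are trivial modulo $\mm^k$. Hence both cocycles become homomorphisms on $G_{F_{\qq_i}}^{\mathrm{ab}}/p^k$, which is free over $\ZZ/p^k$ with basis $\phi_i,\sigma_i$. The local cup product is alternating and perfect, and $u_j(\sigma_i)=0$. The invariant at $\qq_i$ is therefore $e_i\,u_j(\phi_i)\,b_i$, for some $e_i\in\ZZ_p^\times$ independent of $j$. We obtain
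\[
\sum_i e_i\,u_j(\tau_i)\,b_i=0\quad\text{in }\overline X\qquad(j=0,\dots,n).
\]
By Cramer's rule, $h_1b_i\in I_kX_M$ for every $i$.

Now fix $i$. Lemma~\ref{lem:cocycle}(iii) and the choice of $h_2$ give $h_2\overline X\subseteq\sum_{j\neq i}\LL a_j+\sum_j\LL b_j$. Multiplying by $h_1$, we find
\begin{equation}\label{eq:rel1}
hz_l\in\sum_{j\ne i}Ra_j+I_kX_M\qquad(l=1,\dots,m).
\end{equation}
Also $P_j$ lies in the image of $I_k$, since $P_j(0)\in\mm^k$. So Lemma~\ref{lem:cocycle}(i) gives
\begin{equation}\label{eq:rel2}
ht_ja_j=P_j\,hb_j\in I_k^2X_M\qquad(j\neq i).
\end{equation}
Together, \eqref{eq:rel1} and \eqref{eq:rel2} are $m+n$ relations among the $m+n$ generators $z_l$ and $a_j$ $(j\ne i)$. Their matrix over $R$ has the form
\[
\begin{pmatrix}h\cdot\mathrm{Id}_m+E_1&*\\E_2&\mathrm{diag}(ht_j)_{j\neq i}\end{pmatrix},
\]
where $E_1$ has entries in $I_k$ and $E_2$ has entries in $I_k^2$. Its determinant $D_i$ maps into the Fitting ideal. The last $n$ rows have entries in $I_k$, so every term of $D_i$ that involves $E_1$ or $E_2$ lies in $I_k^{n+1}$. This proves \eqref{eq:leading}.
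\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Suppose that $\beta\notin\LL_\fP$. Fix a non-zero $f_0\in\Fitt_\LL(X)$. For the moment fix also $k\geq1$, and use Lemma~\ref{lem:fields}(ii) to choose $\tau_i'\in G_\Omega$ which is $k$-close to $\tau_i$ and has $\Theta(\tau_i')\neq1$.

Let $N\geq1$. By Chebotarev's theorem there are distinct primes $\qq_0,\dots,\qq_n\notin\Sigma$ with Frobenius elements $\phi_i$ such that $\phi_i$ fixes $\Omega_N$, is $k$-close to $\tau_i$, and satisfies $\Theta(\phi_i)\equiv\Theta(\tau_i')\bmod\mm^N$. Lemma~\ref{lem:fields}(i) provides an auxiliary field $M$ ramified at these primes, with
\[
\LL_M=R/\mathfrak n_N,\qquad\mathfrak n_N=\bigl((1+t_0)^{p^N}-1,\dots,(1+t_n)^{p^N}-1\bigr).
\]
Take $D_i$ as in Proposition~\ref{prop:fitting}, and lift each $P_j$ to $R$. By the first sequence of Lemma~\ref{lem:H2}, the elements
\[
x_i=D_i\,t_0\cdots t_n,\qquad y_i=D_i\,P_0\cdots P_n
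\]
map into $\Fitt(H^2_M)$. Fitting ideals commute with base change, so by the second sequence some $f\in R$ with $f(0)=f_0\prod_jP_j(0)$ also maps into $\Fitt(H^2_M)$. By hypothesis we can lift $\beta_Mx_i$, $\beta_My_i$ and $\beta_Mf$ to elements $x_i',y_i',f'$ of $R$. Then
\begin{equation}\label{eq:cross}
x_i'f\equiv x_if',\quad y_i'f\equiv y_if'\pmod{\mathfrak n_N},\qquad f'(0)=\beta f(0).
\end{equation}

The ring $R$ is compact, its ideals are closed, and $\mathfrak n_N\to0$. Let $N\to\infty$ along a subsequence on which these finitely many elements converge, and keep the same names for their limits. Then \eqref{eq:leading} persists, and the congruences in \eqref{eq:cross} become equalities. Moreover $P_j(0)=\Theta(\tau_j')-1\neq0$. Hence $f(0)\ne0$, and $P_0\cdots P_n$ is prime to $t_0\cdots t_n$.

Since $R$ is a unique factorization domain, we may write $f'/f=a/d$ in lowest terms. By \eqref{eq:cross}, $d$ divides both $x_i$ and $y_i$, so it divides $D_i$. Setting all $t_j=0$ in $df'=af$ gives $\beta\,d(0)=a(0)\in\LL$. As $\beta\notin\LL_\fP$, this forces $d(0)\in\fP$.

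So for every $k$ there are $d\in I$ and $r_0,\dots,r_n\in R$ with
\[
d\,r_i\equiv h_0\prod_{j\neq i}t_j\pmod{I^{n+1}+\mm^kR}\qquad(i=0,\dots,n).
\]
By compactness again, there are such elements for which the congruences hold modulo $I^{n+1}$. Map them to $\kappa[[t_0,\dots,t_n]]$, where $h_0$ becomes a non-zero constant. The image of $d$ has no constant term, and its lowest homogeneous part divides $\prod_{j\ne i}t_j$ for every $i$. This is impossible, because these monomials have no common factor. (For $n=0$ the only monomial is $1$.) Hence $\beta\in\LL_\fP$ for every $\fP$, and $\beta\in\LL$.\qed

\section{Rubin--Stark elements and maximal minors}\label{sec:RS}

\subsection{The Rubin--Stark conjecture}
Let $S'\supseteq S$ be finite, and let $L'/F$ be a finite abelian extension, unramified outside $S'$, with group $G$. The letter $\cT$ will denote a finite non-empty set of primes outside $S'$, each of odd residue characteristic and unramified over $\QQ$. The group $U$ of $S'$-units of $L'$ congruent to $1$ at the primes above $\cT$ is then torsion-free. Let $\mathcal D$ be the group of divisors of degree zero on the places of $L'$ above $S'$, and let
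\[
\lambda:\mathbb R\otimes U\stackrel{\sim}{\lra}\mathbb R\otimes\mathcal D,\qquad\lambda(x)=-\sum_w\log|x|_w\cdot w,
\]
be Dirichlet's isomorphism. Fix places $w_1,\dots,w_g$ of $\overline F$ above the $g$ infinite places of $F$, and a place $w_0$ above $p$. The $\mathbb C[G]$-valued function
\[
\vartheta(s)=\prod_{\ell\in\cT}\bigl(1-\Fr_\ell^{-1}\mathbf N\ell^{1-s}\bigr)\prod_{\qq\notin S'}\bigl(1-\Fr_\qq^{-1}\mathbf N\qq^{-s}\bigr)^{-1}
\]
vanishes to order at least $g$ at $s=0$. The \emph{Rubin--Stark element} $\varepsilon_{L'}\in\mathbb R\otimes\wedge^g_{\ZZ[G]}U$ is defined by
\[
(\wedge^g\lambda)(\varepsilon_{L'})=\lim_{s\to0}s^{-g}\vartheta(s)\cdot(w_1-w_0)\wedge\dots\wedge(w_g-w_0).
\]

\begin{conj}[{\cite[Conjecture B$'$]{Rub96}}]\label{conj:RS}
The element $\varepsilon_{L'}$ lies in $\QQ\otimes\wedge^g_{\ZZ[G]}U$, and $(\varphi_1\wedge\dots\wedge\varphi_g)(\varepsilon_{L'})\in\ZZ[G]$ for all $\varphi_1,\dots,\varphi_g\in\Hom_G(U,\ZZ[G])$.
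\end{conj}

We use this for $L\subseteq L'\subset LM$ and $S'=S\cup Q$, where $M$ is an auxiliary field. For fixed $S'$ and $\cT$, the elements $\varepsilon_{L'}$ are compatible under the maps induced by the norm \cite[Proposition 6.1]{Rub96}. By definition, adding $\qq$ to $S'$ multiplies $\varepsilon_{L'}$ by $1-\Fr_\qq^{-1}$, and adding $\ell$ to $\cT$ multiplies it by $1-\mathbf N\ell\,\Fr_\ell^{-1}$.

\subsection{Comparison with the minors}
Let $M$ be an auxiliary field. Define a complex $C=C_{M,\cT}$ by the exact triangle
\[
C\lra\RG(G_{S\cup Q},\TT_M)\lra\bigoplus_{\ell\in\cT}\RG(\oo_F/\ell,\TT_M).
\]
The summand at $\ell$ is the complex $\LL_M\to\LL_M$ in degrees $0$ and $1$ given by the non-zero-divisor
\[
\delta_\ell=1-\mathbf N\ell\cdot\Theta_M(\Fr_\ell)^{-1}.
\]
Hence $H^2(C)$ is $\LL$-torsion, and its Fitting ideal contains $\prod_{\ell\in\cT}\delta_\ell\cdot\Fitt(H^2_M)$.

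Since $\cT\ne\emptyset$, the residual cohomology of $C$ vanishes in degree $0$. By (F1), $C$ is represented in degrees $1$ and $2$ by a matrix
\[
A:\LL_M^{m+g}\lra\LL_M^m
\]
for some $m$. Let $b_M\in\wedge^g\LL_M^{m+g}$ be the element such that
\begin{equation}\label{eq:b}
(\wedge^gB)(b_M)=\det\begin{pmatrix}A\\B\end{pmatrix}\quad\text{for all }B:\LL_M^{m+g}\to\LL_M^g.
\end{equation}
Its coordinates are the maximal minors of $A$ up to sign, so they generate $\Fitt(H^2(C))$. Over $\cK\otimes_\LL\LL_M$ the map $A$ is onto, and $b_M$ is a basis of $\wedge^g\ker A$. The lattice $\LL_Mb_M$ is the canonical image of $\det^{-1}C$ in this module.

Let $M'$ be a finite subextension of $M/F$, and put $R'=\ooo[\Gal(M'/F)]$. Kummer theory identifies $\ker(A\otimes R')$ with the group $U^\chi$ for the field $LM'$, in such a way that the projections between layers induce the norm maps. Apply Conjecture~\ref{conj:RS} to the coordinate functions of $R'^{\,m+g}$, restricted to $U^\chi$. It shows that the image of $\varepsilon_{LM'}^\chi$ in $\Phi\otimes\wedge^gR'^{\,m+g}$ has coordinates in $R'$. These images are compatible as $M'$ varies, and they define
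\[
\varepsilon_M\in\wedge^g\LL_M^{m+g}.
\]
Contraction with any row of $A$ kills $\varepsilon_M$, as it does so at each layer. Over $\cK\otimes_\LL\LL_M$ this means that $\varepsilon_M\in\wedge^g\ker A$. Therefore
\begin{equation}\label{eq:alpha}
\varepsilon_M=\alpha_Mb_M,\qquad\text{with }\alpha_M\in\cK\otimes_\LL\LL_M\text{ and }\alpha_M\Fitt(H^2(C))\subseteq\LL_M .
\end{equation}
For $M=F_\infty$ we write simply $\varepsilon=\alpha b$.

\begin{lemma}\label{lem:indep}
Up to a factor in $\LL^\times$, the element $\alpha$ is independent of $\cT$ and equals $\alpha_M(0)$.
\end{lemma}

\begin{proof}
Consider the natural maps
\[
C_{F_\infty,\cT\cup\{\ell\}}\lra C_{F_\infty,\cT}\lra C_{M,\cT}\otimes^{\mathbf L}_{\LL_M}\LL .
\]
The cone of the first is $\delta_\ell:\LL\to\LL$, in degrees $0$ and $1$. The second is inflation from $G_S$ to $G_{S\cup Q}$. Its cone is the sum over $\qq\in Q$ of the complexes $\RG(\oo_F/\qq,\TT(-1))[-1]$, that is, of $1-\Theta(\Fr_\qq)^{-1}:\LL\to\LL$ in degrees $1$ and $2$. So both maps are isomorphisms over $\cK$. By multiplicativity of determinants, enlarging $\cT$ multiplies $\LL b$ by $\delta_\ell$, and enlarging $S$ multiplies it by $\prod_\qq(1-\Theta(\Fr_\qq)^{-1})$. The element $\varepsilon$ is multiplied by the same factors, as one sees by representing the two maps by chain maps and projecting to each finite layer.
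\end{proof}

\begin{cor}\label{cor:integral}
$\alpha\in\LL$.
\end{cor}

\begin{proof}
Take $\cT=\Sigma=\{\ell\}$. By \eqref{eq:alpha} and Lemma~\ref{lem:indep}, Theorem~\ref{thm:criterion} applies to $\beta=\delta_\ell\alpha$, with $\beta_M$ a unit multiple of $\delta_\ell\alpha_M$. Thus $\delta_\ell\alpha\in\LL$ for all but finitely many $\ell$. By Chebotarev's theorem and \eqref{eq:generic}, no height-one prime contains all of these $\delta_\ell$.
\end{proof}

\section{The class number formula and the main conjecture over $F$}\label{sec:main}

\subsection{From divisibility to equality}

\begin{thm}\label{thm:unit}
$\alpha\in\LL^\times$.
\end{thm}

\begin{proof}
Put $\Delta=\Gal(L/F)$ and fix $\cT$. Let $U$ and $\mathcal D$ be the groups attached to $(L,S,\cT)$, and let $\Cl$ be the $S$-ray class group of $L$ modulo $\cT$. Identify $\mathbb C$ with $\overline\QQ_p$, and let $v$ be the valuation with $v(p)=1$.

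Every faithful character $\psi$ of $\Delta$ is a power of $\chi$ and satisfies (H.S). We have made no other assumption on $\chi$ so far, so Corollary~\ref{cor:integral} gives $\alpha_\psi\in\LL$ for each such $\psi$, even if $\psi=\omega$. Let $\bar\alpha_\psi\in\ooo$ be its augmentation. By Kummer theory and (H.S), the corresponding matrix $A\otimes_\LL\ooo$ has kernel $U^\psi$, and its cokernel has the same length as $\Cl^\psi$. Putting this matrix in Smith normal form, we see that the image of $b$ generates $\Fitt(\Cl^\psi)\cdot\wedge^gU^\psi$. Hence
\begin{equation}\label{eq:bottom}
0\leq v(\bar\alpha_\psi)=\length\bigl(\wedge^gU^\psi/\ooo\,\varepsilon_L^\psi\bigr)-\length\Cl^\psi .
\end{equation}
It suffices to show that the right-hand sides add up to zero.

The ring $\ZZ_{(p)}[\Delta]$ is a product of principal ideal domains, and $\QQ\otimes\mathcal D\cong\QQ\otimes U$. So there is a $\Delta$-isomorphism $f:\ZZ_{(p)}\otimes\mathcal D\to\ZZ_{(p)}\otimes U$. For any character $\psi$ of $\Delta$, let $a_\psi$ be the leading coefficient of $\psi(\vartheta(s))$ at $s=0$, divided by the determinant of $\lambda\circ f$ on the $\psi$-part of $\mathbb C\otimes\mathcal D$.

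Let $F\subseteq L'\subseteq L$, and let $\psi$ run over the characters of $\Gal(L'/F)$. The product of the leading coefficients is the leading coefficient of the $(S,\cT)$-zeta function of $L'$. By the class number formula \cite[\S1]{Gro88}, it equals $\pm h_{S,\cT}(L')R_{S,\cT}(L')$, the product of the $(S,\cT)$-class number and regulator. Since $p\nmid|\Delta|$, the product of the determinants is $R_{S,\cT}(L')$ times a unit of $\ZZ_{(p)}$, and $v(h_{S,\cT}(L'))=\sum_\psi\length\Cl^\psi$. Therefore
\[
\sum_\psi\bigl(v(a_\psi)-\length\Cl^\psi\bigr)=0 .
\]
By induction on $[L':F]$, the same sum over only the faithful characters of $\Gal(L'/F)$ is zero.

Finally, let $\psi$ be a faithful character of $\Delta$. By (H.S), the $\psi$-components of $w_1-w_0,\dots,w_g-w_0$ form a basis of $\mathcal D^\psi$. Applying $f$, we see that $\varepsilon_L^\psi$ is $a_\psi$ times a basis of $\wedge^gU^\psi$. The right-hand side of \eqref{eq:bottom} is thus $v(a_\psi)-\length\Cl^\psi$, and the theorem follows.
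\end{proof}

\subsection{The two-variable main conjecture and its specializations}\label{subsec:mc}
From now on $\chi\neq\omega$. We may then take $\cT=\{\ell\}$ with $\delta_\ell\in\LL^\times$, so that $A:\LL^{m+g}\to\LL^m$ represents $\RG(G_S,\TT)$. For a quotient ring $\LL'$ of $\LL$, put $\TT'=\TT\otimes_\LL\LL'$ and $A'=A\otimes_\LL\LL'$. Then
\[
H^1(G_S,\TT')=\ker A',\qquad H^2(G_S,\TT')=\coker A'.
\]
By (H.S) and (F1), $\bigoplus_{\pp\mid p}\RG(F_\pp,\TT)$ is represented by free modules in degrees $0$ and $1$. Hence $H^1(F_p,\TT')=H^1(F_p,\TT)\otimes_\LL\LL'$. A chain map representing localization at $p$ gives a map
\[
\loc:\LL^{m+g}\lra H^1(F_p,\TT),
\]
which induces the usual localization on $\ker A'$ for every $\LL'$. Put
\[
\varepsilon_p=(\wedge^g\loc)(\varepsilon)\in\wedge^gH^1(F_p,\TT).
\]

\begin{define}
Let $\cQ=H^1(F_p,\TT')/\cV$ be a quotient which is $\LL'$-free of rank $g$. We write $\varepsilon_\cQ$ for the image of $\varepsilon_p$ in $\wedge^g\cQ$. We write $\widehat X_\cQ$ for the dual of the group of classes in $H^1(G_S,\TT'^*)$ which are orthogonal to $\cV$ at $p$ and trivial at the other places of $S$.
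\end{define}

For $\LL'=\LL$, the element $\varepsilon_\cQ$ projects at each finite layer to the localization of the Rubin--Stark element. It thus generates the same module as the tower of \cite[\S5.1]{Buy}. (There $S$ omits the $p$-adic primes that are unramified in a given layer; their Euler factors are units by (H.S).)

\begin{thm}\label{thm:mc}
Let $\LL'$ be a quotient of $\LL$ which is a regular local ring, and let $\cQ$ be as above. Then
\[
\charr_{\LL'}(\widehat X_\cQ)=\charr_{\LL'}\left(\wedge^g\cQ/\LL'\varepsilon_\cQ\right).
\]
\end{thm}

\begin{proof}
Choose a basis of $\cQ$, let $B:\LL'^{\,m+g}\to\cQ$ be induced by $\loc$, and consider the square matrix $Z=\binom{A'}{B}$. By \eqref{eq:b} and Theorem~\ref{thm:unit}, $\varepsilon_\cQ$ is a unit multiple of $\det Z$. Since $H^2(F_v,\TT')=0$ for $v\in S$, Poitou--Tate duality gives an exact sequence
\[
0\lra\cQ/B(\ker A')\lra\widehat X_\cQ\lra\coker A'\lra0.
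\]
The module $\coker Z$ is an extension of the same two modules. Hence $\charr(\widehat X_\cQ)=\charr(\coker Z)=(\det Z)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The equality is the case $\LL'=\LL$ of Theorem~\ref{thm:mc}. By (H.S), the kernel of $A\otimes_\LL\ooo$ is $\oo_L^{\times,\chi}$. If this group injects into $\cQ\otimes_\LL\ooo$, then $Z\otimes_\LL\ooo$ is injective. So $\det Z\neq0$, and both modules are torsion.
\end{proof}

\section{The signed main conjecture for CM elliptic curves}\label{sec:elliptic}

\subsection{Preliminaries}
Let $E/F^+$ be as in Theorem B. Let $\pp_1,\dots,\pp_g$ be the primes of $F$ above $p$, so that $F_{\pp_i}=\Phi$. Write the character $\rho:G_F\to\ooo^\times$ of $E[p^\infty]$ as $\rho=\chi\langle\rho\rangle$, where $\chi$ has order prime to $p$ and $\langle\rho\rangle$ takes values in $1+p\ooo$. By the theory of complex multiplication, $\langle\rho\rangle$ factors through $\Gamma$. The formal group of $E$ over $F_{\pp_i}$ is a Lubin--Tate group, so $\chi$ has order $p^2-1$ on inertia at $\pp_i$. Thus $\chi\neq\omega$, no $\pp_i$ splits completely in $L$, and Section~\ref{sec:main} applies to $\chi$.

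We regard $\LL'=\LL_\cyc$ as a quotient of $\LL$ through the \emph{twisted} map $\gamma\mapsto\langle\rho\rangle(\gamma)\cdot\gamma|_{F^\cyc}$. By Shapiro's lemma, the cohomology of $\TT'^*$ over $F$ is then that of $E[p^\infty]$ over $F^\cyc$.

\subsection{Signed Selmer groups and $p$-adic $L$-functions}
Let $F_n$ be the $n$th layer of $F^\cyc/F$ and $\Gamma_n=\Gal(F_n/F)$. Let $\epsilon$ be a sign. Define $E^\epsilon(F^\cyc_{\pp_i})$ as the union over $n$ of the groups
\[
\left\{x\in E(F_{n,\pp_i}):\mathrm{Tr}_{n/r}\,x\in E(F_{r-1,\pp_i})\text{ whenever }0<r\leq n\text{ and }(-1)^r=-\epsilon\right\}.
\]
The group $\Sel_p^\epsilon(E/F^\cyc)$ consists of the classes in $H^1(F^\cyc,E[p^\infty])$ which are locally trivial away from $p$ and lie in $E^\epsilon(F^\cyc_{\pp_i})\otimes\QQ_p/\ZZ_p$ at each $\pp_i$. By local duality,
\[
\cQ^\epsilon=\bigoplus_{i=1}^g\cQ_i^\epsilon,\qquad\cQ_i^\epsilon=\bigl(E^\epsilon(F^\cyc_{\pp_i})\otimes\QQ_p/\ZZ_p\bigr)^\vee,
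\]
is a quotient of $H^1(F_p,\TT')$. We view the elements of $\cQ_i^\epsilon$ as $\ooo$-valued functionals on $E^\epsilon(F^\cyc_{\pp_i})$. For $z\in H^1(F_p,\TT)$, let $\langle\,\cdot\,,z\rangle$ be the functional given by its image.

Fix a topological generator $\gamma$ of $\Gal(F^\cyc/F)$. Let $\omega_n^\epsilon$ be the product of the elements $\sum_{j=0}^{p-1}\gamma^{jp^{r-1}}$ over $1\le r\le n$ with $(-1)^r=\epsilon$. Let $d_{n,i}\in E(F_{n,\pp_i})$ be Kobayashi's points, normalized as in \cite[Theorem 3.2]{PR04}. The following result is purely local. It applies here because the completions of $F^+$ above $p$ are $\QQ_p$, and $E$ has trace of Frobenius zero at these primes.

\begin{thm}[{Kobayashi \cite[Theorem 6.2]{Kob03}; see \cite[Theorem 7.1]{PR04}}]\label{thm:kob}
The $\LL_\cyc$-module $\cQ_i^\epsilon$ is free of rank one. It has a generator $\mu_i$ with $\sum_{\sigma\in\Gamma_n}\mu_i(d_{n,i}^\sigma)\,\sigma=\omega_n^{-\epsilon}$ in $\ooo[\Gamma_n]$ for all $n\geq1$ with $(-1)^n=\epsilon$.
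\end{thm}

Let $\xi$ be a character of $\Gal(F^\cyc/F)$ of order $p^n>1$. With the Gauss sum $\tau(\xi)$ and the period $\Omega_E(F^+)$ of \cite[\S6.2]{Buy}, put
\[
\mathcal L(\xi)=(-1)^{g\lfloor n/2\rfloor}\,p^{(g-1)\lfloor(n+1)/2\rfloor}\,\tau(\xi)\,\frac{L(E/F^+,\bar\xi,1)}{\Omega_E(F^+)}.
\]
The $p$-adic $L$-functions $L_p^\epsilon(E/F^+)\in\LL_\cyc\otimes\QQ_p$ of Park and Shahabi \cite{PS11}, in the form given in \cite[\S6.2]{Buy}, are characterized by
\begin{equation}\label{eq:interp}
\xi\bigl(L_p^\epsilon(E/F^+)\bigr)=(-1)^g\,\mathcal L(\xi)/\xi(\omega_n^{-\epsilon})\qquad\text{whenever }(-1)^n=\epsilon .
\end{equation}
Their values at the trivial character are $L(E/F^+,1)/\Omega_E(F^+)$ times non-zero constants.

\subsection{The explicit reciprocity conjecture}

\begin{conj}[{\cite[\S6.3]{Buy}}]\label{conj:rec}
\leavevmode
\begin{itemize}
\item[(i)] The module $\LL\varepsilon_p$ has a generator $\Xi_1\wedge\dots\wedge\Xi_g$ such that, for every $\xi$ of order $p^n>1$ and for $\epsilon=(-1)^n$,
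\[
\det\Bigl(\sum_{\sigma\in\Gamma_n}\xi(\sigma)\langle d_{n,i}^\sigma,\Xi_j\rangle\Bigr)_{i,j}=\xi(\omega_n^{-\epsilon})^{g-1}\,\mathcal L(\xi).
\]
\item[(ii)] Only finitely many of the values $L(E/F^+,\xi,1)$ vanish.
\end{itemize}
\end{conj}

\begin{rem}
In \cite{Buy} the identity is written for the points $d^\sigma_{n,i}\otimes p^{-k}$, for all $k$. The superscripts $\pm$ and the roles of $\xi$ and $\bar\xi$ vary there between the conjecture, the interpolation formula and their comparison in \S6.4. We have recorded the reading that this comparison uses, and we label all signed objects by the parity $\epsilon=(-1)^n$ of the layers involved.
\end{rem}

\subsection{Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thm:kob}, $\cQ^\epsilon$ is free of rank $g$. Away from $p$, unramified classes over $F^\cyc$ are locally trivial, so $\widehat X_{\cQ^\epsilon}=\Sel_p^\epsilon(E/F^\cyc)^\vee$.

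Write the image of $\Xi_j$ in $\cQ^\epsilon$ as $\sum_ih_{ij}\mu_i$. For $(-1)^n=\epsilon$, Theorem~\ref{thm:kob} shows that the determinant in Conjecture~\ref{conj:rec}(i) equals $\xi(\det(h_{ij}))\,\xi(\omega_n^{-\epsilon})^g$. Here $\xi(\omega_n^{-\epsilon})\neq0$. By \eqref{eq:interp}, the elements $\det(h_{ij})$ and $(-1)^gL_p^\epsilon(E/F^+)$ agree at infinitely many characters, and so they are equal. Thus
\begin{equation}\label{eq:final}
\LL_\cyc\,\varepsilon_{\cQ^\epsilon}=L_p^\epsilon(E/F^+)\cdot\wedge^g\cQ^\epsilon .
\end{equation}
Theorem~\ref{thm:mc} now gives the equality of ideals. They are non-zero by Conjecture~\ref{conj:rec}(ii).
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\LL'=\ooo$ be the augmentation quotient of $\LL_\cyc$, so that $\TT'^*=E[p^\infty]$. Take $\cQ=\bigoplus_i(E(F_{\pp_i})\otimes\QQ_p/\ZZ_p)^\vee$. This is free of rank $g$ over $\ooo$, and $\widehat X_\cQ=\Sel_p(E/F)^\vee$. Since $E(F_{\pp_i})\subset E^+(F^\cyc_{\pp_i})$, the surjection $H^1(F_p,\TT)\to\cQ$ factors through $\cQ^+\otimes_{\LL_\cyc}\ooo$. Comparing ranks, we find $\cQ=\cQ^+\otimes_{\LL_\cyc}\ooo$.

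By Theorem~\ref{thm:mc} and \eqref{eq:final}, the characteristic ideal of the $\ooo$-module $\Sel_p(E/F)^\vee$ is generated by the value of $L_p^+(E/F^+)$ at the trivial character. So $\Sel_p(E/F)$ is finite exactly when $L(E/F^+,1)\neq0$. Finally, $\Gal(F/F^+)$ acts $\ooo$-semilinearly on $\Sel_p(E/F)$ with invariants $\Sel_p(E/F^+)$. Hence $\Sel_p(E/F)\cong\Sel_p(E/F^+)\otimes_{\ZZ_p}\ooo$, which proves the equivalence. The last assertion follows from the inclusion $E(F^+)\otimes\QQ_p/\ZZ_p\subseteq\Sel_p(E/F^+)$.
\end{proof}

\begin{thebibliography}{Kob03}

\bibitem[BB]{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v{r}--Selmer complexes}, arXiv:2509.13894.

\bibitem[BKS]{BKS} D.~Burns, M.~Kurihara and T.~Sano, \emph{Iwasawa theory and zeta elements for $\mathbb G_m$}, arXiv:1506.07935.

\bibitem[BSS]{BSS} D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II and III}, arXiv:1805.08448 and arXiv:1902.07002.

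\bibitem[BS]{BS} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, arXiv:1612.06187.

\bibitem[B\"uy]{Buy} K.~B\"uy\"ukboduk, \emph{On the Iwasawa theory of CM fields for supersingular primes}, arXiv:1501.01388.

\bibitem[BL15]{BL15} K.~B\"uy\"ukboduk and A.~Lei, \emph{Coleman-adapted Rubin--Stark Kolyvagin systems and supersingular Iwasawa theory of CM abelian varieties}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1338--1378.

\bibitem[FK06]{FK06} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem[Gre73]{Gre73} R.~Greenberg, \emph{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. \textbf{95} (1973), 204--214.

\bibitem[Gro88]{Gro88} B.~H.~Gross, \emph{On the values of abelian $L$-functions at $s=0$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{35} (1988), 177--197.

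\bibitem[KS]{KS} T.~Kataoka and T.~Sano, \emph{On Euler systems for motives and Heegner points}, arXiv:2203.08342.

\bibitem[Kob03]{Kob03} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[OAI]{OAI} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, October 2026, github.com/openai/math.

\bibitem[PS11]{PS11} J.~Park and S.~Shahabi, \emph{Plus/minus $p$-adic $L$-functions for Hilbert modular forms}, J. Algebra \textbf{342} (2011), 197--211.

\bibitem[PR04]{PR04} R.~Pollack and K.~Rubin, \emph{The main conjecture for CM elliptic curves at supersingular primes}, Ann. of Math. (2) \textbf{159} (2004), 447--464.

\bibitem[Rub91]{Rub91} K.~Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991), 25--68.

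\bibitem[Rub92]{Rub92} K.~Rubin, \emph{Stark units and Kolyvagin's ``Euler systems''}, J. Reine Angew. Math. \textbf{425} (1992), 141--154.

\bibitem[Rub96]{Rub96} K.~Rubin, \emph{A Stark conjecture ``over $\mathbf Z$'' for abelian $L$-functions with multiple zeros}, Ann. Inst. Fourier \textbf{46} (1996), 33--62.

\bibitem[Rub00]{Rub00} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147}, Princeton University Press, 2000.

\bibitem[SK]{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.

\bibitem[Swe]{Swe} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem[TW95]{TW95} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. (2) \textbf{141} (1995), 553--572.

\bibitem[Tha88]{Tha88} F.~Thaine, \emph{On the ideal class groups of real abelian number fields}, Ann. of Math. (2) \textbf{128} (1988), 1--18.

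\bibitem[Xu]{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}

\end{document}
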